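\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fBC}{\mathfrak{BC}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bx}{\boldsymbol{x}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Palindromic polynomials and deformed character formulas]
{The 6-vertex model, palindromic polynomials, and deformed character formulas}
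\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brubaker and Schultz that six families of
free-fermionic ice models deform the character formulas of types $B$, $C$, $D$ and $BC$.
Each partition function is a determinant of coefficients of $n$ rational functions.
Their numerators lie in a fixed $n$-dimensional space of palindromic or antipalindromic
polynomials, and they vanish in a triangular pattern. The first fact gives divisibility,
symmetry and a formula for the quotient. The second gives the deformed Weyl denominator.
\end{abstract}

\maketitle

\section{Introduction}

Tokuyama's formula \cite{tokuyama} writes the product of a character of $GL(n)$ and a
deformed Weyl denominator as a sum over strict Gelfand--Tsetlin patterns. The sum is also
the partition function of a six-vertex model at its free-fermion point, and Brubaker, Bump
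and Friedberg \cite{bbf} evaluated it with the Yang--Baxter equation. Hamel and King
\cite{hk-symplectic} found a symplectic analogue. For the denominator alone, Okada
\cite{okada} and Simpson \cite{simpson} gave deformations in types $B$, $C$ and $D$ as sums
over half-turn symmetric alternating sign matrices and their relatives.

Brubaker and Schultz \cite{bs}, building on Kuperberg \cite{kuperberg} and Tabony
\cite{tabony}, extended these denominator formulas to character formulas. They defined six
families of ice models $\fM\in\{\fB,\fB_*,\fC,\fC_*,\fD,\fBC\}$, with boundary conditions
given by integers $\lambda_1>\dots>\lambda_n\geq1$. Write $\rho=(n,\dots,1)$ and
$\mu=\lambda-\rho$, and let $\ZZ(\fM^\lambda)$ be the partition function. This paper gives
a new proof of their result.

\begin{maintheorem}
Give $\fM^\lambda$ the free-fermionic weights of Section~\ref{sec:weights}. If $\fM=\fD$,
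suppose that $\lambda_n=1$.
\begin{enumerate}
\item The quotient $\ZZ(\fM^\lambda)/\ZZ(\fM^\rho)$ is a polynomial in the Boltzmann
weights, invariant under the action of the Weyl group on spectral indices.
(Theorem~\ref{th:formula})
\item $\ZZ(\fM^\rho)$ is a product of homogeneous polynomials of degree at most $2$. There
is one for each positive root, except that a long root contributes two in the family $\fC$.
(Theorem~\ref{th:formula})
\item The deformation weights of Section~\ref{sec:okada} have two specializations.
\begin{enumerate}
\item Under the first, a weight-preserving bijection from $\fM^\rho$ to a class of
half-turn symmetric matrices turns (2) into the identities of Okada and Simpson.
(Proposition~\ref{prop:okada})
\item Under the second, (1) becomes the Weyl character formula for the highest weight
$\mu$. (Theorem~\ref{th:character})
\end{enumerate}
\end{enumerate}
For $\fBC$ the roots and Weyl group are those of type $D$ and the Weyl vector is that of
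type $B$, as in Proctor's formula for the odd symplectic group \cite{proctor}.
\end{maintheorem}

The models $\fD^\lambda$ with $\lambda_n>1$ are evaluated in Proposition~\ref{prop:D}. They
are also set apart in the body of \cite{bs}, where Theorem~4.5 gives them an extra factor
and Lemma~6.1 assumes $\lambda_n=1$. The distinction is necessary. For these models
divisibility still holds, but the symmetry in (1) and the formula in (3b) need
corrections, which we state and prove.

The proof in \cite{bs} supplements the Yang--Baxter equation with eight further local
relations, one of them checked by computer, and then needs separate arguments for (2) and
(3b). The work closest to ours is that of Hamel and King \cite{hk-halfturn}. They treat
$\fB$ and $\fB_*$ by passing through primed shifted tableaux to non-intersecting lattice
paths, evaluate the resulting determinant, and identify the quotient as a deformed
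orthogonal character. An addendum covers the general weights of \cite{bs}. For the other
types they made conjectures \cite{hk-conj}. The idea of applying a path determinant to these
models is therefore theirs, as is the identification of the quotient in type $B$. The
determinantal meaning of the free-fermion condition is also known \cite{brak,naprienko},
and Jacobi--Trudi formulas for rectangular models appear in \cite{bs-ham,hardt}.

Our contribution is a way to evaluate the determinant, in all six families together, with
almost no computation. The symmetry between the two rows joined by a bend forces the
numerators of the path generating functions into one $n$-dimensional space. Alternating
$n$-forms on that space are proportional, which gives (1). A Newton interpolation basis of
the space gives (2), and a Lagrange basis gives (3b). Besides the classical Vandermonde and
Weyl formulas, the only result we quote is the Lindstr\"om--Gessel--Viennot lemma.

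\section{Bent ice models for the classical groups}\label{sec:models}

We recall the models of \cite{bs}. A state is an orientation of the edges of a grid. Call
an edge \emph{occupied} if it points up or to the left, and \emph{empty} otherwise. If
$\sN,\sS,\sE,\sW\in\{0,1\}$ are the occupation numbers around a tetravalent vertex, the ice
rule reads $\sN+\sW=\sS+\sE$. In every model the left end of each row and the bottom end of
each column are empty.

The model $\fB^\lambda$ has rows $1,\dots,n,\bar n,\dots,\bar1$ from top to bottom and
columns $1,\dots,\lambda_1$ from right to left. The top end of column $m$ is occupied
exactly when $m$ is a part of $\lambda$. A \emph{bend} joins the right ends of rows $j$ and
$\bar j$, and exactly one of these two ends is occupied. The other models are obtained
from $\fB^\lambda$ as follows.
\begin{itemize}
\item $\fB_*^\lambda$: insert a central row $0$ whose right end is empty.
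\item $\fC_*^\lambda$: insert a half column $0$, to the right of column $1$ and crossing
only the barred rows, whose top end is empty.
\item $\fC^\lambda$: insert both, and join the right end of row $0$ to the top of the half
column at a \emph{corner}. These two edges are both occupied or both empty.
\item $\fD^\lambda$: shorten column $1$ to a half column crossing only the barred rows.
\item $\fBC^\lambda$: replace rows $n,\bar n$ and their bend by one central row $n$ whose
right end is occupied.
\end{itemize}
Until Proposition~\ref{prop:D} we assume $\lambda_n=1$ in the family $\fD$.

The row labels are the spectral indices. We write $R$ for the number of rows, and
$s\prec r$ if row $s$ lies above row $r$. The bar is an order-reversing involution of the
rows, which fixes a central row.

\section{Boltzmann weights and lattice paths}\label{sec:weights}

Attach indeterminates $\alpha_r,\beta_r$ to each row $r$, let $i=\sqrt{-1}$, and put
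\[
[r,s]=\alpha_r\alpha_s-\beta_r\beta_s,\qquad y_r=\beta_r/\alpha_r,\qquad
A=\prod_r\alpha_r .
\]
The weight of a tetravalent vertex in row $r$ is
\[
\begin{array}{c|cccccc}
\text{type}&a_1&a_2&b_1&b_2&c_1&c_2\\ \hline
\text{occupied edges}&\text{none}&\text{all}&\sN,\sS&\sW,\sE&\sW,\sS&\sN,\sE\\
\text{weight}&\alpha_r&\alpha_{\bar r}&i\beta_{\bar r}&i\beta_r&[r,\bar r]&1
\end{array}
\]
A bend has weight $1$ if its upper end is occupied, and otherwise the weight $\omega$ in
Table~\ref{tab:data}. The corner has weight $1$ if empty and $L=\alpha_0+\beta_0$ if
occupied. The weight of a state is the product of these local weights, and
$\ZZ(\fM^\lambda)$ is the sum over all states.

This is the whole family used in \cite[\S4]{bs}. We have only parametrized the conditions
$a_2^{(r)}=a_1^{(\bar r)}$, $b_1^{(r)}=b_2^{(\bar r)}$, $c_2=1$ and $a_1a_2+b_1b_2=c_1c_2$
imposed there. The Weyl group acts by permuting the pairs $(\alpha_r,\beta_r)$.

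\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
&\fB&\fB_*&\fC&\fC_*&\fD&\fBC\\ \hline
R&2n&2n+1&2n+1&2n&2n&2n-1\\
\omega&i&1&i&1&1&1\\
\kappa(w)&1+w&1-w^2&1+w&1&1-w^2&1\\
\varphi_j&\alpha_{\bar j}-\beta_{\bar j}&[\bar j,0]&
(\alpha_{\bar j}-\beta_{\bar j})[\bar j,0]&[\bar j,\bar j]&1&[\bar j,n][\bar j,\bar j]
\end{array}
\]
\caption{Data attached to the six families.}\label{tab:data}
\end{table}

A \emph{path} moves down and to the right along the edges of the grid. At each tetravalent
vertex it traces one of the types $b_1,b_2,c_1,c_2$, and we give that step the
corresponding weight divided by $\alpha_s$, where $s$ is the row. A step through the corner
has weight $L$. Let $g_r(m)$ be the total weight of the paths from the top of column $m$ to
the right end of row $r$. Let $\ell_1<\dots<\ell_n$ be the parts of $\lambda$ in increasing
order, and let $\Omega$ be the product of the $a_1$ weights of all tetravalent vertices.

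\begin{lemma}\label{le:lgv}
Put $u=-1$ for $\fD$ and $u=1$ otherwise. Then
\[
\ZZ(\fM^\lambda)=\Omega\,
\det\Big(u\,g_j(\ell_k)+(-1)^{n-j}\omega\,g_{\bar j}(\ell_k)\Big)_{1\leq k,j\leq n},
\]
where for $\fBC$ the second summand is omitted when $j=n$. Keeping one summand in each
column gives the sum over the states with the corresponding right ends occupied.
\end{lemma}

\begin{proof}
Fix the rows $r_j\in\{j,\bar j\}$ whose right ends are occupied, and call these ends exits.
We apply the Lindstr\"om--Gessel--Viennot lemma \cite{lindstrom,gv} to the acyclic graph
whose nodes are the edges of the grid. It says that $\det(g_{r_j}(\ell_k))$ is the sum of
$\sgn(\pi)$ times the weight, over all permutations $\pi$ and all families of edge-disjoint
paths from column $\ell_k$ to exit $r_{\pi(k)}$.

The edges used by such a family are the occupied edges of a state. Conversely, a state
determines a family once we decide, at each $a_2$ vertex, whether the two paths touch or
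cross. Changing one decision multiplies $\pi$ by a transposition, and
\[
(c_1c_2-b_1b_2)/a_1^2=a_2/a_1 .
\]
So the families belonging to a state contribute $\sgn(\pi_0)/\Omega$ times its weight
without the bends, where $\pi_0$ comes from the family with no crossings.

Outside type $\fD$, planarity forces that family to join $\ell_1,\dots,\ell_n$ to the exits
in order from top to bottom. For $j<k$, row $r_j$ is below $r_k$ exactly when $r_j=\bar j$.
Hence each exit $\bar j$ contributes $(-1)^{n-j}$ to $\sgn(\pi_0)$. In type $\fD$ the path
from the half column $\ell_1=1$ takes the highest barred exit and the other paths keep
their order, so each unbarred exit contributes a further $-1$. Now include the bend weights
and sum over the $r_j$ by multilinearity.
\end{proof}

For power series $P_1,\dots,P_n$ in $w$, write
\[
\langle P_j\rangle_\lambda=\det\big([w^{\ell_k-1}]P_j\big)_{1\leq k,j\leq n},
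\]
where $[w^d]$ extracts a coefficient. Define
\begin{gather*}
p_r=\alpha_{\bar r}w-\beta_{\bar r},\qquad q_r=\alpha_r-\beta_rw,\\
Q=\prod_rq_r,\qquad T_r=\prod_{s\prec r}p_s\prod_{s\succ r}q_s,\qquad
\Pi=\prod_{s=1}^np_sq_{\bar s}.
\end{gather*}

\begin{proposition}\label{prop:det}
We have $\ZZ(\fM^\lambda)=i^{|\mu|}A^{\lambda_1}\langle M_j/Q\rangle_\lambda$, where the
$M_j$ are polynomials in $w$ of the form
\[
M_j=\begin{cases}
T_j+T_{\bar j}&\text{for }\fB\text{ and }\fBC,\\
T_j-T_{\bar j}&\text{for }\fB_*,\\
\alpha_{\bar j}\,(wT_j+T_{\bar j}+\gamma_j\kappa\Pi)/w&\text{for }\fC\text{ and }\fC_*,\\
(wT_j-T_{\bar j})/\beta_{\bar j}&\text{for }\fD,
\end{cases}
\]
except that $M_n=T_n$ for $\fBC$. The scalars $\gamma_j$ do not depend on $w$ or $\lambda$.
\end{proposition}

\begin{proof}
Put $z=-iw$. Since $[z^d]=i^d[w^d]$ and $\sum_k(\ell_k-1)=|\mu|+\sum_j(j-1)$,
\begin{equation}\label{eq:phase}
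\det\big([z^{\ell_k-1}](-i)^{j-1}P_j\big)=i^{|\mu|}\langle P_j\rangle_\lambda .
\end{equation}
A path that crosses row $s$ while moving $d$ columns to the right acquires the coefficient
of $z^d$ in
\[
f_s=\frac{i\beta_{\bar s}}{\alpha_s}+\frac{[s,\bar s]\,z}{\alpha_s(\alpha_s-i\beta_sz)}
=-i\,\frac{p_s}{q_s}.
\]
A path that enters row $r$ at the $m$th vertex from the right and runs to the right end
acquires $[z^{m-1}]q_r^{-1}$. So if there is no half column, $\sum_mg_r(m)z^{m-1}$ equals
$\Gamma_r:=q_r^{-1}\prod_{s\prec r}f_s$. There are $j-1$ rows above $j$ and $R-j$ rows
above $\bar j$, so in every family
\begin{equation}\label{eq:gamma}
\Gamma_j=(-i)^{j-1}\frac{T_j}{Q},\qquad
(-1)^{n-j}\omega\,\Gamma_{\bar j}=(-i)^{j-1}\theta\,\frac{T_{\bar j}}{Q},\qquad
\theta=\omega(-i)^{R+1-2n}.
\end{equation}
Here $\theta=1$ for $\fB$ and $\fBC$, and $\theta=-1$ for $\fB_*$. As
$\Omega=A^{\lambda_1}$, Lemma~\ref{le:lgv} and \eqref{eq:phase} settle these three families.

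In the other three, $\theta=-i$. Let $F=f_1\cdots f_n$ and
$G=q_{\bar j}^{-1}\prod_{s=j+1}^nf_{\bar s}$. Then $[z^d]G$ is the weight of the paths to
exit $\bar j$ that start just above row $\bar n$, at distance $d$ from the half column.

\emph{The families $\fC$ and $\fC_*$.} Paths to unbarred exits are still counted by
$\Gamma_j$. The top of the half column can be reached only through the corner, so
\[
z\sum_mg_{\bar j}(m)z^{m-1}=
\begin{cases}
F\,(G-G(0))&\text{for }\fC_*,\\
Ff_0\,(G-G(0))+F\,G(0)\,Lz/q_0&\text{for }\fC.
\end{cases}
\]
Since $Lz/q_0-f_0=-i\beta_0(1+w)/q_0$, both expressions are $\Gamma_{\bar j}$ plus a scalar
multiple of $\kappa\Pi/Q$. Now use \eqref{eq:gamma}, with $\theta/z=1/w$ and
$\Omega=A^{\lambda_1}\prod_j\alpha_{\bar j}$. The resulting $M_j$ is a polynomial because
$M_j/Q$ is a power series.

\emph{The family $\fD$.} Here $g_j(m)=[z^{m-1}]z\Gamma_j$ for all $m$. Also
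$g_{\bar j}(1)=G(0)$, and $g_{\bar j}(m)=[z^{m-1}](\Gamma_{\bar j}-G(0)F)$ for $m>1$. In the
matrix of Lemma~\ref{le:lgv}, add $[z^{\ell_k-1}]F$ times the first row to row $k$ for each
$k>1$. Then multiply the first row by $F(0)=\prod_j(i\beta_{\bar j}/\alpha_j)$. The $(k,j)$
entry becomes the coefficient of $z^{\ell_k-1}$ in
\[
-z\Gamma_j+(-1)^{n-j}\Gamma_{\bar j}=(-i)^{j-1}\,i\,(wT_j-T_{\bar j})/Q .
\]
Since $\Omega/F(0)=A^{\lambda_1}/\prod_j(i\beta_{\bar j})$, the formula follows.
\end{proof}

\section{Computing the partition functions}\label{sec:computing}

Call a polynomial $P$ \emph{palindromic of order $d$} if $w^dP(1/w)=P(w)$, and
\emph{antipalindromic of order $d$} if $w^dP(1/w)=-P(w)$. Let
\[
\VV=\{\kappa P: P\text{ is palindromic of order }2n-2\}.
\]
This space has dimension $n$, and its definition does not involve the weights. For
$1\leq j\leq n$ let $w_j=y_{\bar j}$ be the root of $p_j$.

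\begin{lemma}\label{le:key}
Each $M_j$ lies in $\VV$ and vanishes at $w_1,\dots,w_{j-1}$. Moreover
$M_j(w_j)=\alpha_{\bar j}^{\,e}\,T_j(w_j)$, where $e=R+1-2n-\deg\kappa$.
\end{lemma}

\begin{proof}
We have $wp_r(1/w)=q_{\bar r}(w)$, and the bar reverses the order of the rows. Therefore
\[
w^{R-1}T_r(1/w)=T_{\bar r}(w),
\]
and $\Pi$ is palindromic of order $2n$. It follows that $M_j$ is palindromic of order
$2n-2$ for $\fC_*$ and $\fBC$, palindromic of order $2n-1$ for $\fB$ and $\fC$, and
antipalindromic of order $2n$ for $\fB_*$ and $\fD$. In the second case it vanishes at
$-1$, and in the third at $\pm1$. Thus $M_j\in\VV$.

At $w_s$, the polynomial $\Pi$ vanishes, and so does $T_r$ for every row $r$ below $s$. This
gives the other claims, since $e$ is $1$ for $\fC$ and $\fC_*$, is $-1$ for $\fD$, and is
$0$ otherwise.
\end{proof}

Set $H=A/Q=\prod_r(1-y_rw)^{-1}$. Expand $\kappa H=\sum_d\eta_dw^d$, with $\eta_d=0$ for
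$d<0$, and define
\[
\Phi_\mu=\tfrac12\det\big(\eta_{\mu_k-k+j}+\eta_{\mu_k-k-j+2}\big)_{1\leq k,j\leq n}.
\]
This is a symmetric polynomial in all $R$ variables $y_r$. It has the shape of the
Jacobi--Trudi determinants for the classical groups \cite{koike}.

\begin{lemma}\label{le:linear}
Let $P_1,\dots,P_n\in\VV$.
\begin{enumerate}
\item[(a)] For any values of the $y_r$, we have
$\langle P_jH\rangle_\rho=\langle P_j\rangle_\rho$ and
$\langle P_jH\rangle_\lambda=\Phi_\mu\langle P_j\rangle_\rho$. If the $P_j$ form a basis,
then $\langle P_j\rangle_\rho\neq0$.
\item[(b)] If the $w_s$ are generic and $P_j(w_s)=0$ for all $s<j$, then
\[
\langle P_j\rangle_\rho=\prod_{j=1}^n
\frac{P_j(w_j)}{\kappa(w_j)\prod_{s<j}(w_j-w_s)(1-w_sw_j)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiplication by $H$ acts unitriangularly on the first $n$ coefficients of a series,
which gives the first identity. Both $\langle P_jH\rangle_\lambda$ and
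$\langle P_j\rangle_\rho$ are alternating $n$-forms on $\VV$, so it suffices to evaluate them
on one basis. For $P_j=\kappa\,(w^{j-1}+w^{2n-1-j})$ the second equals $2$. The first equals
$2\Phi_\mu$, as one sees by reversing the order of the rows and of the columns.

(b) The polynomials $U_j=\kappa\,w^{n-j}\prod_{s<j}(w-w_s)(1-w_sw)$ lie in $\VV$, and $U_j$
vanishes at $w_1,\dots,w_{j-1}$ but not at $w_j$. So they form a basis, and $P_j$ is a
combination of $U_j,\dots,U_n$ in which $U_j$ has coefficient $P_j(w_j)/U_j(w_j)$. The
lowest term of $U_j$ is $w^{n-j}\prod_{s<j}(-w_s)$, whence
$\langle U_j\rangle_\rho=\prod_jw_j^{n-j}$.
\end{proof}

\begin{theorem}\label{th:formula}
With $\varphi_j$ as in Table~\ref{tab:data}, and with $j,k$ running over the indices of the
bends,
\[
\ZZ(\fM^\rho)=\prod_j\varphi_j\prod_{j<k}[\bar j,k]\,[\bar j,\bar k],
\qquad
\ZZ(\fM^\lambda)=i^{|\mu|}A^{\mu_1}\Phi_\mu\cdot\ZZ(\fM^\rho).
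\]
The quotient $i^{|\mu|}A^{\mu_1}\Phi_\mu$ is a polynomial in the Boltzmann weights, and it is
invariant under every permutation of the pairs $(\alpha_r,\beta_r)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:det} and Lemmas~\ref{le:key} and~\ref{le:linear}(a) give
$\ZZ(\fM^\rho)=\langle M_j\rangle_\rho$ and the second formula. Next,
\[
T_j=\prod_{s<j}\alpha_{\bar s}^2(w-w_s)(1-w_sw)\prod_{j\prec r\preceq\bar j}q_r,
\qquad q_r(w_j)=[\bar j,r]/\alpha_{\bar j},
\]
and there are $R+1-2j$ rows $r$ in the last product. Lemmas~\ref{le:key}
and~\ref{le:linear}(b) now give
\[
\ZZ(\fM^\rho)
=\prod_{j=1}^n\frac{\alpha_{\bar j}^{\,e+2(n-j)}}{\kappa(w_j)}
 \prod_{j\prec r\preceq\bar j}q_r(w_j)
=\prod_{j=1}^n\frac{\prod_{j\prec r\preceq\bar j}[\bar j,r]}
 {\alpha_{\bar j}^{\deg\kappa}\,\kappa(y_{\bar j})}.
\]
The last denominator is $1$, $\alpha_{\bar j}+\beta_{\bar j}$ or $[\bar j,\bar j]$.
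Cancelling it against the factor $[\bar j,\bar j]$ leaves the stated product.

The symmetry of $A^{\mu_1}\Phi_\mu$ is visible. Its denominator is at worst a monomial in
the $\alpha_r$. Its product with $\ZZ(\fM^\rho)$ is a polynomial, and no $\alpha_r$ divides
$\ZZ(\fM^\rho)$, so it is itself a polynomial.
\end{proof}

The product has $n^2$ factors for $\fB$, $\fB_*$ and $\fC_*$, has $n^2+n$ factors for
$\fC$, and has $n(n-1)$ factors for $\fD$ and $\fBC$. This proves parts (1) and (2) of the
Main Theorem.

\section{Recovering the denominator identities of Okada and Simpson}\label{sec:okada}

The \emph{deformation weights} of \cite{bs} are
\[
\alpha_r=1,\qquad\beta_j=t_jx_j^{-1},\qquad\beta_{\bar j}=t_jx_j,\qquad
\beta_\star=t_\star x_\star,
\]
where $j$ indexes a bend and $\star$ is the central row, if there is one. From now on
$x_\star=-1$ for $\fC$, and $x_\star=1$ for $\fB_*$ and $\fBC$. The \emph{Okada weights} set
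all the $t_j$ and $t_\star$ equal to $t$ for $\fB$ and $\fC$, and to $i\sqrt t$ otherwise.

Given a state of $\fM^\rho$, write $\sE-\sW=\sN-\sS$ at each tetravalent vertex. This is $1$
for type $c_2$, is $-1$ for type $c_1$, and is $0$ otherwise. Complete the array by a
half-turn to an $R\times K$ matrix $X$, where $K=2n+1$ for $\fC$ and $\fC_*$, $K=2n-1$ for
$\fD$, and $K=2n$ otherwise. Let $\epsilon$ be $1$ if there is an occupied corner and $0$ if
not. For $\fC$ the central entry of $X$ is defined to be $1-2\epsilon$.

The occupation number of a horizontal edge is the sum of the entries to its left, and that
of a vertical edge is the sum of the entries below it. The condition at bend $j$ says that
row $j$ of $X$ has sum $1$. Thus we have a bijection onto the half-turn symmetric matrices
in which every row and column has partial sums in $\{0,1\}$ and total $1$, with one
exception. When $R\neq K$ there is a single middle line. Each of its halves, read from the
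outer end, has partial sums in $\{0,1\}$ and total $(1+\nu)/2$. Here $\nu=-1$ for
$\fB_*,\fC_*$ and $\nu=1$ for $\fD,\fBC$. We put $\nu=0$ for $\fB,\fC$. As noted in
\cite[\S5]{bs}, the families $\fB,\fC,\fC_*,\fD$ give Okada's classes $B_n,C_n,C_n',D_n$,
and $\fB_*$ gives Simpson's class $B_n'$.

Let $s$ be the number of entries $-1$ in $X$, and let $\inv=\sum_{k<r,\,c>l}X_{kc}X_{rl}$.
Let $\iota_1^\pm$ count the entries $\pm1$ strictly above and strictly to the right of the
center. For $\fC$, let $\iota_0$ be the sum of the terms of $\inv$ that involve the central
row, and otherwise let $\iota_0=0$. Put $\iota_2=\inv-\iota_0-\iota_1^+-\iota_1^-$. This
number is even, because the half-turn pairs off the terms that remain. Finally let
$\delta_c=(K+1)/2-c$, and let $\bx^{\delta-X\delta}$ be the product over the bends $j$ of
$x_j^{\delta_j-\sum_cX_{jc}\delta_c}$. The weight of $X$ is
\[
\wt(X)=\bx^{\delta-X\delta}\cdot
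\begin{cases}
(-1)^{\iota_1^++\iota_2/2}\,t^{\inv}\prod_{k=1}^s\big(1+(-1)^kt^{-1}\big)
 &\text{for }\fB,\fC,\\[3pt]
t^{\iota_1^++\iota_2/2}(1+t^{-1})^{s/2}&\text{for }\fB_*,\fC_*,\\[3pt]
t^{\iota_1^-+\iota_2/2}(1+t^{-1})^{s/2}&\text{for }\fD,\fBC.
\end{cases}
\]
Apart from the case $\fBC$, these weights are due to Okada and Simpson.\footnote{For $\fB$
this is the formula reproduced in \cite[\S5]{bs}. The others are not printed there, and are
restated here from memory in a common notation. The proof uses only the displayed
definitions.}

\begin{proposition}\label{prop:okada}
With the Okada weights, a state of $\fM^\rho$ has the same weight as its matrix.
Consequently, if $\Delta(\tau)=\prod_{j<k}(1+\tau x_jx_k)(1+\tau x_jx_k^{-1})$, with indices
running over the bends, then $\sum_X\wt(X)$ equals
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll@{\qquad}ll}
\fB:&\Delta(-t^2)\prod_j(1-tx_j),&\fC:&\Delta(-t^2)\prod_j(1-tx_j)(1+t^2x_j),\\
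\fB_*:&\Delta(t)\prod_j(1+tx_j),&\fC_*:&\Delta(t)\prod_j(1+tx_j^2),\\
\fD:&\Delta(t),&\fBC:&\Delta(t)\prod_j(1+tx_j)(1+tx_j^2).
\end{array}
\]
\end{proposition}

The proof uses a half-turn version of the usual dictionary between inversions and vertex
types (see \cite{bressoud}).

\begin{lemma}\label{le:statistics}
Let a state have $b$ vertices of types $b_1$ and $b_2$, and put $d=\iota_1^+-\iota_1^-$.
Then $b=\inv-s-\nu d$, and the monomial in the $x_j$ in its weight is
$\bx^{\delta-X\delta}$. For $\fC$, if $b'$ of these vertices lie in row $0$, then
$b'+\epsilon\equiv\iota_0/2\pmod2$.
\end{lemma}

\begin{proof}
At each position of $X$, let $h$ be the sum of the entries strictly to the left, and $v$ the
sum of those strictly above. Then $\inv=\sum hv$. Consider a vertex whose row and column in
$X$ have sum $1$. At that vertex $(h,v)=(\sW,1-\sN)$, and at its image under the half-turn
$(h,v)=(1-\sE,\sS)$. The two positions together contribute
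\[
\sW(1-\sN)+\sS(1-\sE),
\]
which is $1$ for types $b_1$ and $b_2$, is $2$ for type $c_1$, and is $0$ otherwise. On an
exceptional column, $1-\sN$ is replaced by $1+\nu-\sN$. On an exceptional row, $1-\sE$ is
replaced by $1+\nu-\sE$. This adds $\nu\sum\sW$ or $\nu\sum\sS$, summed along the half line.
Either sum is the total of the lower left block of $X$, which is $d$. The central entry for
$\fC$ contributes $\epsilon$, and there are $(s-\epsilon)/2$ vertices of type $c_1$. Hence
$\inv=b+s+\nu d$. For $\fC$, the sum of $hv$ along the central row is $\iota_0/2$, so the
same count gives the congruence.

A vertex in row $j$ contributes $\sS-\sW$ to the exponent of $x_j$, and a vertex in row
$\bar j$ contributes $\sW-\sS$. In both cases this equals $1-h-v-X_{jc}$ at the
corresponding position $(j,c)$ of $X$. Summing over $c$ gives
\[
K-\sum_c(K-c)X_{jc}-(j-1)-1=\sum_ccX_{jc}-j=\delta_j-\sum_cX_{jc}\delta_c.\qedhere
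\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:okada}]
We omit the common factor $\bx^{\delta-X\delta}$. If $\nu=\pm1$, the state has weight
\[
(-\sqrt t)^{\,b}(1+t)^{s/2}=(-\sqrt t)^{\,\inv-\nu d}(1+t^{-1})^{s/2}.
\]
This is as required, since $\inv\pm d=2\iota_1^\pm+\iota_2$.

For $\fB$ and $\fC$, the number of bends of weight $i$ is the sum of the entries at the
vertices of the barred rows, namely $d+\epsilon$. Taking $b'=0$ for $\fB$, the state has
weight
\[
i^{d+\epsilon}(-1)^{b'}(it)^{\inv-s}(1-t^2)^{\frac{s-\epsilon}2}(1-t)^\epsilon
=i^{\inv+d-\iota_0}\,t^{\inv}(1-t^{-2})^{\frac{s-\epsilon}2}(1-t^{-1})^\epsilon,
\]
and $\inv+d-\iota_0=2\iota_1^++\iota_2$. The six products are specializations of
Theorem~\ref{th:formula}.
\end{proof}

\section{Specializing to the character formulas}\label{sec:characters}

The \emph{character weights} are the deformation weights with all $t_j$ and $t_\star$ equal
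to $1$, and with $x_\star$ as before. Let $W$ be the Weyl group of the family, and put
\[
J(l)=\sum_{\sigma\in W}\sgn(\sigma)\bx^{\sigma l}.
\]
The Weyl vector $\varrho$ has $k$th entry $n-k+\frac12$ for $\fB,\fB_*,\fBC$, entry $n-k+1$
for $\fC,\fC_*$, and entry $n-k$ for $\fD$. The character of highest weight $\mu$ is
$\chi_\mu=J(\mu+\varrho)/J(\varrho)$. For $\fBC$, where $W$ has type $D_n$ and $x_n=1$, this
is the form of Proctor's formula used in \cite{bs}.

Put $J^\pm(l)=\det(x_j^{l_k}\pm x_j^{-l_k})$. Expanding the determinants shows that $J=J^-$
in types $B$ and $C$, and that $J=\frac12(J^++J^-)$ in type $D$. Note that $J^-(l)=0$ if
$l_n=0$ or $x_n=1$.

\begin{theorem}\label{th:character}
With the character weights,
\[
\ZZ(\fM^\lambda)=i^{|\mu|}\ZZ(\fM^\rho)\,\chi_\mu=\pm\,i^{|\mu|}\bx^\varrho J(\mu+\varrho),
\]
where the sign is $(-1)^n$ in types $B$ and $C$, and is $+$ for $\fD$ and $\fBC$.
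\end{theorem}

\begin{proof}
Let $Q_j=(1-x_jw)(1-x_j^{-1}w)$ for $1\leq j\leq n$. The polynomials
$P_j=\kappa\prod_{k\neq j}Q_k$ form a basis of $\VV$, as one sees by evaluating
$P_j/\kappa$ at $x_1,\dots,x_n$. A central row contributes the factor $(1-x_\star w)^{-1}$
to $H$, so we find
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
&P_jH&[w^{m-1}]P_jH\\ \hline
\fC,\fC_*&1/Q_j&(x_j^m-x_j^{-m})/(x_j-x_j^{-1})\\
\fB,\fB_*&(1+w)/Q_j&(x_j^{m-1/2}-x_j^{1/2-m})/(x_j^{1/2}-x_j^{-1/2})\\
\fBC&(1-w)/Q_j&(x_j^{m-1/2}+x_j^{1/2-m})/(x_j^{1/2}+x_j^{-1/2})\\
\fD&(1-w^2)/Q_j&x_j^{m-1}+x_j^{1-m},\ \text{halved if }m=1.
\end{array}
\]
By Lemma~\ref{le:linear}(a),
$\Phi_\mu=\langle P_jH\rangle_\lambda/\langle P_jH\rangle_\rho=\chi_\mu$. The first equality
now follows from Theorem~\ref{th:formula}.

In types $B$, $C$ and $D$, the same theorem shows that $\ZZ(\fM^\rho)$ is the product of
$1-\bx^\xi$ over the positive roots $\xi$. By Weyl's denominator formula this is
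$\pm\bx^\varrho J(\varrho)$, with one factor $-1$ for each positive root. For $\fBC$, the
Vandermonde determinant gives
\[
J(\varrho)=\tfrac12J^+(\varrho)=\tfrac12\prod_{j\leq n}(x_j^{1/2}+x_j^{-1/2})
\prod_{j<k\leq n}x_j^{-1}(1-x_jx_k)(1-x_jx_k^{-1}).
\]
Since $x_n=1$, this is $\bx^{-\varrho}\ZZ(\fBC^\rho)$.
\end{proof}

The Main Theorem is proved. We finish with the models that were set aside.

\begin{proposition}\label{prop:D}
Suppose that $\lambda_n>1$. For the general weights,
\[
\ZZ(\fD^\lambda)=\ZZ(\fD^\rho)\cdot\prod_{j=1}^n[\bar j,\bar j]\cdot\Psi,
\]
where $\Psi$ is a polynomial symmetric in all the pairs $(\alpha_r,\beta_r)$. For the
character weights,
\[
\ZZ(\fD^\lambda)=i^{|\mu|+n}\,x_1\cdots x_n\,\ZZ(\fD^\rho)\,(\chi_\mu-\chi_{\mu^-}),
\qquad\mu^-=(\mu_1,\dots,\mu_{n-1},-\mu_n).
\]
The term containing $\chi_\mu$ is the sum over the states in which an even number of
unbarred rows have their right end occupied.
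\end{proposition}

\begin{proof}
Let $l=(\lambda_1-1,\dots,\lambda_n-1)=\mu+\varrho$. After the columns are renumbered,
$\fD^\lambda$ is the model $\fC_*^{\,l}$. The first claim is therefore
Theorem~\ref{th:formula} for $\fC_*$.

With the character weights $c_1=0$, so a path in $\fC_*^{\,l}$ of nonzero weight runs
straight down and then straight to the right. This gives
\[
g_j(m)+(-1)^{n-j}g_{\bar j}(m)=i^{j+m}x_1\cdots x_j\,(x_j^m-x_j^{-m}),
\]
where the negative power comes from $g_j$. By Lemma~\ref{le:lgv}, the partition function is
$i^{|\mu|+n}x_1\cdots x_n\,\bx^\varrho J^-(l)$. The terms of $J^-(l)$ with an even number of
negative powers add up to $J(\mu+\varrho)$, and the others add up to $-J(\mu^-+\varrho)$.
Finally, $\ZZ(\fD^\rho)=\bx^\varrho J(\varrho)$.
\end{proof}

\end{document}
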